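\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lie}{\mathcal{L}}

\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Trapped Geodesics and Stationary Varifolds]{Trapped Geodesics and Stationary Varifolds in Convex Balls:\\ A Polynomial Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q20, 53C22, 53C42}
\keywords{Closed geodesics, stationary varifolds, isoperimetric inequalities}

\begin{document}

\begin{abstract}
V.~Bangert and N.~R\"ottgen proved that a ball of dimension at least four admits a Riemannian metric with strictly convex boundary, with a complete geodesic, and without closed geodesics. They deduced a negative answer, in codimension at least three, to B.~White's question on the existence of stationary integral varifolds. We give a short proof of both results. The metric is given by one polynomial formula, and the key step is to complete a square. An appendix, which this proof does not use, extends the results to the three-ball and to codimension two.
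\end{abstract}

\maketitle

\section{Introduction}

In a Riemannian two-disc with convex boundary, a geodesic can stay inside for all time only if the disc also contains a closed geodesic. This goes back to Birkhoff \cite[VI.10]{Birkhoff}. (Geodesics are always assumed to be nonconstant.) B.~White \cite[Theorem 2.1]{White} found a counterpart for minimal hypersurfaces, in which closed minimal hypersurfaces are the only obstruction to an isoperimetric inequality. In higher codimension the obstruction that he obtains is merely a stationary varifold, and he raised the following question \cite[Remark 2.8]{White}.

\medskip
\noindent\emph{If a compact, $k$-convex Riemannian manifold carries a nonzero stationary $k$-varifold, must it carry one that is integral?}
\medskip

V.~Bangert and N.~R\"ottgen \cite{BR} showed that the answer is no. They proved that for every $n\geq 4$ the closed $n$-ball $B$ has a Riemannian metric with the following properties.
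\begin{enumerate}[(A)]
\item The boundary $\partial B$ is strictly convex, there is a geodesic $c:\R\to B$, and there is no closed geodesic in $B$.
\item Let $M$ be any closed, connected Riemannian manifold of dimension $k-1\geq0$. Then the $k$-convex manifold $M\times B$ contains exactly one stationary $k$-varifold of mass one, and this varifold is not rectifiable. No isoperimetric inequality holds for the $k$-dimensional minimal submanifolds of $M\times B$.
\end{enumerate}
A related example for Reeb flows is due to Geiges, R\"ottgen and Zehmisch \cite{GRZ}.

Sections \ref{sec:fields}--\ref{sec:white} contain a complete proof of (A) and (B). The geometric picture is taken from \cite{BR}: a torus is filled by the geodesics of an irrational linear flow, and the Hessian of a convex function degenerates only in their direction. The product construction and Step~1 in Section \ref{sec:white} also come from there. What is new is the metric. In \cite{BR} it is defined in an adapted frame by means of a function patched together under sign constraints, and it is analysed through the second fundamental forms of the spheres and of the torus. Our metric is polynomial in Cartesian coordinates, is given by the same formula for all $n\geq4$, and needs no cutoff functions. For the uniqueness in (B) we insert two families of test fields. This replaces the argument of \cite{BR} by way of the Constancy Theorem, a splitting of the weight measure, and unique ergodicity.

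The authors of \cite{BR} expected that an example exists for $n=3$ as well. We construct one in the appendix, so that White's question has a negative answer in every codimension greater than one. We do not know of an earlier three-dimensional example.

The idea behind the formula is as follows. Let $Y$ generate an irrational rotation of $\R^n$. The quadratic form $|v-\langle Y,v\rangle Y|^2$ degenerates only where $|Y|=1$, and only in the direction of $Y$. One more nonnegative term confines the degeneracy to a torus. We prescribe the resulting form as the Hessian of $|x|^2/2$ and solve for the metric. This amounts to dividing each homogeneous term by half its degree.

\tableofcontents

\section{Expanding Vector Fields}\label{sec:fields}

We need two classical observations. For a vector field $X$ on a Riemannian manifold with metric $g$, put $h=\frac12\Lie_Xg$, where $\Lie$ is the Lie derivative. Thus
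\[
h(v,v)=g(\nabla_vX,v).
\]
If $X=\on{grad}f$, then $h$ is the Hessian of $f$. Along a geodesic $c$ we have $\frac{d}{dt}g(X,\dot c)=h(\dot c,\dot c)$. Integration over a period gives

\begin{fact}\label{fact:closed}
If $h$ is positive semidefinite, then $h(\dot c,\dot c)\equiv0$ for every closed geodesic~$c$. \qed
\end{fact}

If $Y$ is a Killing field, then $g(\nabla_YY,v)=-g(\nabla_vY,Y)=-\frac12\,v\bigl(g(Y,Y)\bigr)$ for all $v$. This gives

\begin{fact}\label{fact:killing}
A Killing field $Y$ satisfies $\nabla_YY=0$ at the critical points of the function $g(Y,Y)$. \qed
\end{fact}

\section{The Polynomial Example}\label{sec:example}

Let $B\subset\R^n$ be a closed ball centred at $0$, and let $X(x)=x$ be the radial vector field. We look for a metric $g$ on $B$ with three properties.
\begin{enumerate}[(G1)]
\item The boundary $\partial B$ is strictly convex.
\item The interior of $B$ contains an embedded two-torus $\T$ with angular coordinates $(\theta_1,\theta_2)\in(\R/2\pi\Z)^2$ such that the flow lines of $Y=\omega_1\partial_{\theta_1}+\omega_2\partial_{\theta_2}$ are $g$-geodesics. Here $\omega_1,\omega_2$ are rationally independent constants.
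\item The form $h=\frac12\Lie_Xg$ is positive semidefinite. A vector $v\neq0$ at a point $x$ satisfies $h(v,v)=0$ if and only if $x\in\T$ and $v\in\R Y(x)$.
\end{enumerate}

\begin{proposition}\label{prop:geodesics}
Properties \textup{(G1)--(G3)} imply \textup{(A)}.
\end{proposition}

\begin{proof}
The flow lines of $Y$ in $\T$ are geodesics defined on $\R$, and none of them is closed. By Fact \ref{fact:closed} and (G3), a closed geodesic would lie in $\T$ and be tangent to $Y$. So it would be one of these flow lines, up to parametrization.
\end{proof}

Now let $n\geq4$ and write $x=(z_1,z_2,w)\in\C\times\C\times\R^{n-4}=\R^n$. Denote the Euclidean metric by $g_0=\langle\cdot,\cdot\rangle$ and its norm by $|\cdot|$. Put
\begin{align*}
Y&=(iz_1,\,i\sqrt2\,z_2,\,0), & \eta(v)&=\langle Y,v\rangle,\\
Q&=|Y|^2=|z_1|^2+2|z_2|^2, & P&=(|z_1|^2-|z_2|^2)^2+|w|^4,
\end{align*}
and define
\begin{equation}\label{eq:metric}
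\boxed{\;g=g_0+\Bigl(\frac Q3+\frac P4-1\Bigr)\,\eta^2.\;}
\end{equation}
Let $B$ be the closed Euclidean unit ball. Its interior contains the torus
\[
\T=\{Q=1,\ P=0\}=\{|z_1|^2=|z_2|^2=\tfrac13,\ w=0\}.
\]
On $\T$ we have $Y=\partial_{\theta_1}+\sqrt2\,\partial_{\theta_2}$, where $\theta_j=\arg z_j$.

\begin{proposition}\label{prop:metric}
Formula \eqref{eq:metric} defines a Riemannian metric with the properties \textup{(G1)--(G3)}.
\end{proposition}

\begin{proof}
The form $g$ is positive definite on all of $\R^n$, since $P\geq0$ and
\[
g(v,v)=\bigl|v-\tfrac12\eta(v)Y\bigr|^2+\tfrac1{12}\bigl|\eta(v)Y\bigr|^2+\tfrac14P\,\eta(v)^2.
\]

(G3). Pullback by $x\mapsto rx$ multiplies the tensors $g_0$, $\eta^2$, $Q\eta^2$, $P\eta^2$ by $r^2$, $r^4$, $r^6$, $r^8$. So $\frac12\Lie_X$ multiplies them by $1,2,3,4$, and
\begin{equation}\label{eq:squares}
h(v,v)=|v|^2+(Q+P-2)\,\eta(v)^2=\bigl|v-\eta(v)Y\bigr|^2+P\,\eta(v)^2.
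\end{equation}
Suppose this vanishes for some $v\neq0$. Then $v=\eta(v)Y$, hence $\eta(v)\neq0$ and $P=0$. Applying $\eta$ to $v=\eta(v)Y$ gives $Q=1$. Conversely, \eqref{eq:squares} vanishes for $v=Y$ at every point of $\T$.

(G2). The flow of $Y$ consists of Euclidean rotations that preserve $Y$, $Q$ and $P$. So $Y$ is a Killing field of $g$. The function
\[
g(Y,Y)=\tfrac13+\tfrac13(Q-1)^3+\tfrac14PQ^2
\]
is critical along $\T$, because there $Q=1$ and $PQ^2$ attains its minimum $0$. Now apply Fact \ref{fact:killing}.

(G1). Since $\eta(X)=0$, we have $g(X,\cdot)=\langle x,\cdot\rangle$. So $X$ is the $g$-gradient of $|x|^2/2$, and $h$ is the Hessian of this function. By (G3) it is positive definite along the level set $\partial B$.
\end{proof}

\begin{remark}
The published version of \cite{BR} also provides a metric on $\R^n$ that is Euclidean outside a compact set and has bounded geodesics but no closed ones, cf.\ \cite[Section 1]{GRZ}. To recover this, note that for two metrics $g',g''$ and a function $\beta$
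\begin{equation}\label{eq:glue}
\Lie_X\bigl((1-\beta)g'+\beta g''\bigr)=(1-\beta)\Lie_Xg'+\beta\Lie_Xg''+X(\beta)\,(g''-g').
\end{equation}
Let $\beta$ be a smooth nondecreasing function of $|x|$ that equals $0$ for $|x|\leq1$ and $1$ for $|x|\geq2$. Take $g'=g$ and $g''=Cg_0$, where $Cg_0\geq g$ for $|x|\leq 2$. By \eqref{eq:glue} the interpolated metric satisfies (G2) and (G3) on $\R^n$. It remains to divide it by $C$.
\end{remark}

\section{The answer to White's question}\label{sec:white}

In this section we derive (B) from (G1)--(G3). Let $M$ be a closed, connected Riemannian manifold of dimension $k-1\geq0$, and give $N=M\times B$ the product metric. Exactly $k-1$ principal curvatures of $\partial N$ vanish, and the others are positive. So any $k$ of them have positive sum, and $N$ is $k$-convex.

Let $c$ be a flow line of $Y$ in $\T$, parametrized by arclength. The totally geodesic submanifolds $M\times c([0,L])$ have volume $L\on{vol}(M)$, and their boundaries have volume $2\on{vol}(M)$. As $L$ is arbitrary, there is no isoperimetric inequality for $k$-dimensional minimal submanifolds of $N$.

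Recall that a $k$-varifold $V$ in $N$ is a finite Borel measure on the bundle of tangent $k$-planes. Its weight is its image under the projection to $N$, and its mass is its total measure. It is stationary if
\[
\int\on{div}_SZ\,dV(S)=0
\]
for all smooth vector fields $Z$ on $N$, where $\on{div}_SZ$ is the trace of $\nabla Z$ over the plane~$S$.

For $(p,q)\in M\times\T$ put $S_{p,q}=T_pM\oplus\R Y(q)$. Let $\nu$ be the probability measure on $M\times\T$ proportional to $d\!\on{vol}_M\,d\theta_1\,d\theta_2$, and let $V_0$ be its image under $(p,q)\mapsto S_{p,q}$. The weight $\nu$ of $V_0$ is a smooth measure on a $(k+1)$-dimensional submanifold. So it vanishes on every set of $\sigma$-finite $k$-dimensional Hausdorff measure. Since the weight of a rectifiable $k$-varifold is concentrated on such a set, we have

\begin{fact}
The varifold $V_0$ is not rectifiable. In particular, no positive multiple of $V_0$ is integral. \qed
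\end{fact}

The next proposition completes the proof of (B). Its second step adapts Weyl's familiar argument for the equidistribution of irrational flows.

\begin{proposition}\label{prop:unique}
A $k$-varifold of mass one in $N$ is stationary if and only if it equals~$V_0$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{A stationary $k$-varifold $V$ is concentrated on the planes $S_{p,q}$.}

Take $Z=(0,X)$. If $(u_1,v_1),\dots,(u_k,v_k)$ is an orthonormal basis of a plane $S\subset T_pM\oplus T_qB$, then $\on{div}_SZ=\sum_jh(v_j,v_j)\geq0$. By stationarity this sum vanishes for $V$-almost every $S$. Some $v_j$ is nonzero, because $\dim M<k$. So (G3) gives $q\in\T$ and $S=S_{p,q}$. Consequently the weight $\mu$ of $V$ is concentrated on $M\times\T$, and $V$ is the image of $\mu$ under $(p,q)\mapsto S_{p,q}$.

\smallskip
\textbf{Step 2:} \emph{The image of a probability measure $\mu$ on $M\times\T$ is stationary if and only if $\mu=\nu$.}

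The flow lines of $Y$ in $\T$ are geodesics. Hence every vector field $Z=(Z_1,Z_2)$ on $N$ satisfies
\begin{equation}\label{eq:div}
\on{div}_{S_{p,q}}Z=\on{div}_MZ_1+Y\Bigl(\frac{g(Z_2,Y)}{g(Y,Y)}\Bigr).
\end{equation}
The first term integrates to zero over $M$, and the second integrates to zero against $d\theta_1\,d\theta_2$. So $V_0$ is stationary.

Conversely, suppose that \eqref{eq:div} has $\mu$-integral zero for all $Z$. By the Stone--Weierstrass theorem it suffices to show that $\mu$ and $\nu$ give the same integral to the functions
\[
f=\varphi(p)\,e^{i(a\theta_1+b\theta_2)},\qquad\varphi\in C^\infty(M),\quad(a,b)\in\Z^2.
\]
If $(a,b)\neq(0,0)$, insert the real and imaginary parts of $Z=(0,fY)$, extended smoothly to $N$. Then \eqref{eq:div} equals $i(a\omega_1+b\omega_2)f$, and $a\omega_1+b\omega_2\neq0$. Hence $\int f\,d\mu=0=\int f\,d\nu$.

If $(a,b)=(0,0)$, we use that a smooth function of mean zero on a closed, connected Riemannian manifold is the Laplacian of a smooth function. Write $\varphi-\int\varphi\,d\nu=\Delta u$ and insert $Z=(\on{grad}u,0)$. This gives $\int\varphi\,d\mu=\int\varphi\,d\nu$.
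\end{proof}

\section{Appendix}

The proof of the results of \cite{BR} is complete. Here we add the case $n=3$. The derivation of (A) and (B) from (G1)--(G3) did not use $n\geq4$, so the following proposition suffices.

\begin{proposition}
The closed three-ball has a smooth metric with the properties \textup{(G1)--(G3)}.
\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{A local model.} For $(t,s,\varepsilon)$ near $0$, let $F=F_\varepsilon(t,s)$ solve the ordinary differential equation
\[
F_t=2t-t^2-F^2,\qquad F(0,s)=s^2-\varepsilon.
\]
Subscripts $t$ and $s$ denote partial derivatives. On covectors $\tau\,dt+\sigma\,ds+\lambda\,d\theta$ consider the quadratic form
\[
H=(1-t)(\tau^2+\sigma^2)+(1-t^2+F)\lambda^2+t^2\sigma\lambda-F_s\,\tau\lambda.
\]
For $\varepsilon=0$ we have $F=t^2+s^2$ up to terms of third order. So we can fix first a small square $D=[-\delta,\delta]^2$ and then a small $\varepsilon>0$ such that $F>0$ on $\partial D$, $|F_s|<1$ on $D$, and both $H$ and the Euclidean Hessian of $F$ are positive definite over $D$. As $F(0,0)<0$, the set $\gamma=\{F=0\}$ is a simple closed curve in the interior of $D$, along which $dF\neq0$.

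Let $\theta$ range over $\R/\ell\Z$, with $\ell>0$ to be chosen. Let $g_1$ be the metric dual to $H$ on $D\times\R/\ell\Z$, and put $\T=\gamma\times\R/\ell\Z$. The equation for $F$ and its consequence $F_{st}=-2FF_s$ give
\[
-H_t=(\sigma-t\lambda)^2+(F\lambda-F_s\tau)^2+(1-F_s^2)\,\tau^2.
\]
This is nonnegative. The nonzero covectors on which it vanishes are the nonzero multiples of $\zeta=t\,ds+d\theta$ at points of $\T$. Since $(\partial_tg_1)(v,v)=-H_t\bigl(g_1(v,\cdot)\bigr)$, the form $\partial_tg_1$ is positive semidefinite, and it degenerates exactly along $\T$, in the direction $g_1$-dual to $\zeta$.

\smallskip
\textbf{Step 2:} \emph{The geodesics in $\T$.} On the set $\{F=0,\ \tau=0,\ \sigma=t,\ \lambda=1\}$, Hamilton's equations for $H$ read
\[
\dot t=\dot\sigma=-F_s,\qquad\dot s=2t-t^2=F_t,\qquad\dot\theta=2-2t^2+t^3,\qquad\dot\tau=\dot\lambda=0.
\]
So this set is invariant. Hence the vector field $Y$ along $\T$ that is $g_1$-dual to $2\zeta$ is tangent to $\T$, and its flow lines are geodesics. Their projections run around $\gamma$ with some period $L$. Parametrize $\gamma$ by the time $u\in\R/L\Z$, and write $\dot\theta=a+b'(u)$ with $b$ periodic and $a>0$ constant. In the coordinates $(u,\theta-b(u))$ the field $Y$ has the constant components $(1,a)$. We choose $\ell$ such that $aL/\ell$ is irrational. Then $Y$ has the form required in (G2).

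\smallskip
\textbf{Step 3:} \emph{Extension to a ball.} Choose an embedding $\iota$ of the annulus $[-\delta,\delta]\times\R/\ell\Z$ into the unit sphere $S^2$. Place the model in $\R^3$ by $(t,s,\theta)\mapsto e^t\iota(s,\theta)$, so that $\partial_t=X$. Let $\chi:S^2\to[0,1]$ be smooth, supported in the interior of the annulus, and equal to $1$ near the radial projection of $\T$. Extend $\chi$ to be constant on rays. Since $\Lie_Xg_0=2g_0$, formula \eqref{eq:glue} shows that $g_2=(1-\chi)g_0+\chi g_1$ satisfies (G3) on the shell $e^{-\delta}\leq|x|\leq e^{\delta}$.

Choose $C$ with $C^{-1}g_0\leq g_2\leq Cg_0$ on this shell. In disjoint collars of its two boundary spheres that miss $\T$, interpolate from $C^{-1}g_0$ to $g_2$ at the inner sphere and from $g_2$ to $Cg_0$ at the outer sphere, using nondecreasing cutoff functions of $|x|$. In both cases the last term of \eqref{eq:glue} is positive semidefinite. Extending by $C^{-1}g_0$ inside and by $Cg_0$ outside, we obtain a smooth metric on $\R^3$ that satisfies (G3) and equals $g_1$ near $\T$. On any ball about $0$ of Euclidean radius greater than $e^\delta$ it also satisfies (G1) and (G2).
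\end{proof}

\end{document}
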